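\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\virt}{{\textup{virt}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{The heavenly hierarchy of a projective variety}
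\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a connected smooth complex projective variety of dimension $r$. Its
\textbf{$\lambda_g$-potential} is
$$
G=\sum_{g=0}^\infty(-\eps^2)^gG_g ,
$$
where $G_g$ generates the genus $g$ descendent Gromov-Witten invariants of $X$
with the top Chern class $\lambda_g$ of the Hodge bundle inserted.

The Toda conjecture \cite{EY,Toda}, now a theorem \cite{Toda,OP1,DZToda},
describes the Gromov-Witten invariants of $\CP^1$ by an integrable hierarchy
which can be written down in advance. One would like to do the same for every
target. The hierarchies available in general, those of Dubrovin and Zhang
\cite{DZ} and of Buryak \cite{Buryak}, are built out of the invariants which
they govern. We will show that for the $\lambda_g$-potential one explicit
hierarchy serves for all genera, with no assumption of semisimplicity. It is the
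hierarchy of self-dual gravity, and we will solve it.

Let $H=H^*(X,\C)$, with Poincar\'e pairing $(a,b)$. Let $\mu$ be multiplication
by $p-r/2$ on $H^{p,\bullet}$, and let $\rho$ be cup product with $c_1(X)$. The
large phase space is $V=H[z]$, where $z^k\gamma$ stands for the descendent
$\tau_k(\gamma)$. For $A,B\in V$, write $\cor{A}=\p_AG$ and
$\cor{A,B}=\p_A\p_BG$, and define $\theta(A)\in H$ by
$(\theta(A),c)=\cor{A,c}$, $c\in H$. Introduce the operator
$$
L=z^2\p_z+z(\mu+1)+\rho .
$$
The \textbf{heavenly hierarchy} of $X$ is the system of equations
\begin{equation}\label{heaven}
\cor{LA,B}-\cor{A,LB}=\bigl(\mu\theta(A),\theta(B)\bigr),\qquad A,B\in V .
\end{equation}
For $\CP^1$, with unit $P$ and point class $Q$, the first of them is
$$
\cor{zP,Q}+4\cor{Q,Q}-3\cor{P,zQ}=\cor{P,P}\cor{Q,Q}-\cor{P,Q}^2 .
$$
After a linear change of coordinates, this is Pleba\'nski's second heavenly
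equation for a self-dual Ricci-flat metric \cite{Plebanski}.

When $r$ is odd, $\mu$ is invertible, and $\omega(a,b)=(a,\mu^{-1}b)$ is a
symplectic form on $H$. Define functions $\pi_k:V\to H$ by
$\omega(\pi_k,c)=\cor{L^kc}$, and for $\tau\in H$ put
\begin{equation}\label{Pi}
\Pi(\tau,\zeta)=\tau+\sum_{k=0}^\infty\zeta^{-k-1}\pi_k(\tau) .
\end{equation}
This series involves only invariants in which a single marked point carries a
cotangent class.

\begin{main}
Suppose that $X$ satisfies the Virasoro conjecture. Then $G$ solves the heavenly
hierarchy. If $r$ is odd, then $\tau\mapsto\Pi(\tau,\zeta)$ preserves $\omega$,
and for every polynomial $\sigma(\zeta)\in H[\zeta]$ we have
\begin{equation}\label{closed}
\Pi(\sigma(\zeta),\zeta)=\sum_{k=0}^\infty\zeta^kt_k
+\sum_{k=0}^\infty\zeta^{-k-1}\,\pi_k\Bigl(\sum_{j=0}^\infty L^jt_j\Bigr) .
\end{equation}
Here the polynomial part of the equation defines the vectors $t_k\in H$, and the
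change of variables from $\sigma$ to $(t_k)$ is invertible.
\end{main}

Thus all descendent $\lambda_g$-integrals are obtained from those with one
descendent by substituting a polynomial into a symplectic transformation. When
$r$ is even, a similar formula holds after finitely many directions are added to
$H$ (Corollary \ref{finite}). For a point, it is the multinomial formula
conjectured by Getzler and Pandharipande \cite{GP} and proved by Faber and
Pandharipande \cite{FP}.

The hypothesis is a published theorem for varieties with semisimple quantum
cohomology \cite{Givental,Teleman} and for curves \cite{OP2}. Recent preprints
give proofs for complete intersections \cite{OpenAI} and for all smooth
projective varieties \cite[Theorem 1]{LW}. Granting the latter, the Main Theorem
holds for every $X$. Since the authors of \cite{LW} report that they have not
yet verified its arguments, we keep the hypothesis visible.

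We also compute the data from which the solution is built, in two cases where
the hypothesis is known. In Section \ref{semisimple}, we show that for
semisimple quantum cohomology they are characterized by a singularity
$\eps\log\Gamma(\half+a/\eps)$ at each canonical coordinate. In Section
\ref{line}, we show that for $\CP^1$ they are the quantum periods of the
two-particle periodic Toda chain. This evaluates every descendent
$\lambda_g$-integral of $\CP^1$. We do not compute $\Pi$ for a general variety,
and we obtain no hierarchy for the potential without $\lambda_g$.

Our starting point is the observation of Getzler and Pandharipande \cite{GP}
that the Virasoro conjecture for $\CP^1$ in degree $0$ constrains
$\lambda_g$-integrals. Wang \cite{Wang} extended it to $X\times\CP^1$, and
obtained a sequence of constraints on $G$. What is new here is that these
constraints form an integrable system, together with its solution. The
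hyperk\"ahler hierarchy and its twistor theory are due to Takasaki
\cite{Takasaki} and Dunajski and Mason \cite{DM}, following Penrose
\cite{Penrose}. In genus $0$, equation \eqref{heaven} is a familiar consequence
of homogeneity \cite{DZVir,warsaw}, and $\Pi$ is a form of Dubrovin's odd period
map \cite{almost}. Pleba\'nski's equations also occur in Donaldson-Thomas
theory, in the work of Bridgeland and Strachan \cite{BS}.

Our coefficient ring $\Lambda$ consists of power series in $\eps^2$ over the
Novikov ring of $X$. All functions on $V$ are formal power series, and
substitutions such as \eqref{closed} are expanded in the coefficients of
$\sigma$. Odd classes are multiplied by auxiliary odd scalars, so that no Koszul
signs appear.

\numberwithin{equation}{section}

\section{The $\lambda_g$ theorem}

We begin with the case of a point, which is a model for the rest of the paper.
The theorem of Faber and Pandharipande \cite{FP} states that
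\begin{equation}\label{multinomial}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\dots\psi_n^{k_n}\lambda_g
=\binom{2g-3+n}{k_1,\dots,k_n}b_g,\qquad
\sum_{g=0}^\infty b_gt^{2g}=\frac{t/2}{\sin(t/2)} .
\end{equation}
Here $\mu=\rho=0$, and \eqref{heaven} is the recursion
$(j+1)\cor{z^{j+1},z^k}=(k+1)\cor{z^j,z^{k+1}}$ for multinomial coefficients.

For a field $K$ containing $\C$, identify $K(\!(z)\!)$ with the space of
\textbf{singular parts}
$$
\bigl(K(\!(x)\!)\oplus K[\![x]\!]\log x\bigr)\big/K[\![x]\!] ,
$$
by sending $z^k$ to $x^k\log x/k!$ and $(-z)^{-k-1}$ to $-k!\,x^{-k-1}$, for
$k\ge0$. Then $z^2\p_z+z$ acts as $x$, and $z^{-1}$ acts as $\p_x$. Let
$$
\phi(x)=x\log x+\sum_{g=1}^\infty(-\eps^2)^g(2g-2)!\,b_g\,x^{1-2g} .
$$
Up to a polynomial, this is the Stirling series of
$\eps\log\Gamma(\half+x/\eps)$.

\begin{proposition}\label{point}
Let $\bt=\sum t_kz^k$ and $a(x)=x-\sum t_kx^k/k!$. Then
$$
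\bt-z+\sum_{k=0}^\infty(-z)^{-k-1}\cor{z^k}=-\phi(a(x)) .
$$
\end{proposition}
\begin{proof}
Put $\sigma=x-a(x)$, so that $\phi(a)=\sum_n\sigma^n(-\p_x)^n\phi/n!$. The terms
with $g=0$ and $n\le1$ contribute $a\log x$, which corresponds to $z-\bt$. For
all other $(g,n)$, the coefficient of $(-\eps^2)^g$ in $(-\p_x)^n\phi$ is
$(2g-2+n)!\,b_g\,x^{1-2g-n}$. Hence the coefficient of $k!\,x^{-k-1}$ in
$\phi(a)$ is
$$
\sum_{g,n}\frac{(-\eps^2)^g}{n!}\sum_{k_1,\dots,k_n}
\binom{2g-2+n}{k,k_1,\dots,k_n}b_g\,t_{k_1}\dots t_{k_n} ,
$$
which equals $\cor{z^k}$ by \eqref{multinomial}.
\end{proof}

In a fixed genus and at a fixed order in $t_0$, each $\cor{z^k}$ is a polynomial
in $(1-t_1)^{-1},t_2,t_3,\dots$. The proposition therefore applies to any
$a\in K[\![x,\eps^2]\!]$ such that $a|_{\eps=0}$ has a simple zero at $x=0$.

\section{The heavenly hierarchy}

In this section and the next, $G$ is an arbitrary formal function on $V$. We use
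Givental's symplectic space \cite{Givental}
$$
\HH=H(\!(z^{-1})\!),\qquad\Om(f,f')=\Res_z\bigl(f(-z),f'(z)\bigr) .
$$
It is the sum of the isotropic subspaces $V$ and
$\HH_-=z^{-1}H[\![z^{-1}]\!]$. Write $f\mapsto f_+$ for the projection onto $V$.

The operators $z$ and $\ell=z\p_z+\half+\mu+\rho/z$ are skew-adjoint for $\Om$,
and $[\ell,z]=z$. It follows that
\begin{equation}\label{Lell}
L=\half(z\ell+\ell z)=(\ell-\half)z
\end{equation}
is self-adjoint.

The \textbf{graph} of $G$ is the map $f:V\to\HH$ determined by
$$
f(\bt)_+=\bt-z\one,\qquad\Om(f,A)=\cor{A}\quad\text{for $A\in V$.}
$$
Its derivatives have the form
\begin{equation}\label{df}
\p_Af=A-z^{-1}\theta(A)+O(z^{-2}) .
\end{equation}
They span the tangent space $T$ of the graph. This space is isotropic, by the
symmetry of $\cor{A,B}$, and $\HH=T\oplus\HH_-$.

\begin{theorem}\label{forms}
The following conditions on $G$ are equivalent:
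\begin{gather}
\framebox[22pc]{$G$ solves the heavenly hierarchy \eqref{heaven}}\tag{i}\\
\framebox[22pc]{for all $A,B\in V$, $\Om(L\p_Af,\p_Bf)=0$}\tag{ii}\\
\framebox[22pc]{for all $A\in V$, $L\p_Af=\p_{LA-\mu\theta(A)}f$}\tag{iii}
\end{gather}
In particular, the tangent spaces of a solution are preserved by $L$.
\end{theorem}
\begin{proof}
Let $e=L\p_Af-\p_{LA-\mu\theta(A)}f$. The operator $L$ preserves $V$, maps
$z^{-1}\HH_-$ into $\HH_-$, and satisfies $L(z^{-1}c)=\mu c+z^{-1}\rho c$. By
\eqref{df}, $e$ lies in $\HH_-$. Therefore $\Om(e,\p_Bf)=\Om(e,B)$. Since $T$ is
isotropic and $L$ is self-adjoint, this identity reads
$$
\Om(L\p_Af,\p_Bf)=\Om(e,B)
=\cor{A,LB}-\cor{LA,B}+\bigl(\mu\theta(A),\theta(B)\bigr) .
$$
An element of $\HH_-$ vanishes if and only if it is orthogonal to $V$, so the
three conditions coincide.
\end{proof}

The hierarchy has a Lax representation by vector fields.

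\begin{proposition}
If $G$ is a solution, then for each value of the parameter $\zeta$, the vector
fields $\p_{LA-\mu\theta(A)}-\zeta\p_A$, $A\in V$, commute.
\end{proposition}
\begin{proof}
Let $D_A=\p_{LA-\mu\theta(A)}$. The commutator
$[\p_A,D_B]=-\p_{\mu\p_A\theta(B)}$ is symmetric in $A$ and $B$, which disposes
of the term linear in $\zeta$. Using this symmetry and (iii), we find
$$
[D_A,D_B]f=L(D_A\p_B-D_B\p_A)f=L(\p_BD_A-\p_AD_B)f=L^2[\p_B,\p_A]f=0 .
$$
As $f$ is an immersion, $[D_A,D_B]=0$.
\end{proof}

\section{Twistor data and the heavenly hierarchy}

We now integrate the hierarchy. The first step adapts a device used in genus $0$
by Coates and Givental \cite{CG,explicit}; the operator $L$ takes the part which
multiplication by $z$ plays there.

\begin{theorem}\label{propagate}
Let $G$ be a solution, let $w_1,\dots,w_m\in V$, and let
$J=f(\sum_a\sigma_0^aw_a)$. Put
$$
F=\exp\Bigl(\sum_{a=1}^m\sum_{k=1}^\infty\sigma_k^a\,L^k\,
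\frac{\p}{\p\sigma_0^a}\Bigr)J,\qquad\bt(\sigma)=F_++z\one .
$$
Then $F=f(\bt(\sigma))$.
\end{theorem}
\begin{proof}
Write $\p_{a,k}$ for $\p/\p\sigma^a_k$, and let $I$ be the ideal generated by
the $\sigma_k^a$ with $k\ge1$. The difference $e=F-f(\bt(\sigma))$ takes values
in $\HH_-$ and vanishes modulo $I$. Since $\p_{a,k}F=L^k\p_{a,0}F$, we have
$$
\p_{a,k}e-L^k\p_{a,0}e=L^k\p_{a,0}f(\bt(\sigma))-\p_{a,k}f(\bt(\sigma)) .
$$
By Theorem \ref{forms}, the right-hand side lies in the tangent space $T$ at
$\bt(\sigma)$. Thus $\p_{a,k}e$ is the projection of $L^k\p_{a,0}e$ to $\HH_-$
along $T$. If $e$ vanishes modulo $I^n$, then so does $\p_{a,0}e$, and hence so
does $\p_{a,k}e$ for every $k\ge1$. It follows that $e$ vanishes modulo
$I^{n+1}$, and by induction $e=0$.
\end{proof}

Define a finite-dimensional subspace of $V$ by
$$
W=\begin{cases}H,&\text{$r$ odd,}\\
H\oplus\bigoplus_{p<r/2}z^{r/2-p}H^{p,\bullet},&\text{$r$ even.}\end{cases}
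$$

\begin{corollary}\label{finite}
Let $G$ be a solution whose second derivatives at the origin lie in the maximal
ideal of $\Lambda$, and let the $w_a$ be a basis of $W$. Then the series $F$
sweeps out the whole graph of $G$. In particular, $G$ is determined up to a
constant by the restrictions to $W$ of the functions $\cor{A}$.
\end{corollary}
\begin{proof}
For $\gamma\in H^{p,\bullet}$, we have
$L(z^k\gamma)=(k+1+p-r/2)z^{k+1}\gamma+z^k\rho\gamma$. The first coefficient
vanishes only when $z^{k+1}\gamma\in W$. By induction on the degree in $z$, the
vectors $L^kw_a$ span $V$. Choose a basis among them, and set the remaining
variables $\sigma^a_k$ to zero. The series $\bt(\sigma)$ has no constant term,
and its linear term is $\sum\sigma^a_kL^kw_a$ modulo the maximal ideal of
$\Lambda$. It is therefore an invertible change of variables.
\end{proof}

For the rest of this section, $r$ is odd. Then $\mu+k$ is invertible for every
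integer $k$. Consequently $L$ is invertible on $\HH$, and $L^k$ maps $H$
isomorphically onto $z^kH$ modulo lower powers of $z$. The map
$\sum\zeta^kc_k\mapsto\sum L^kc_k$ thus identifies
$$
H(\!(\zeta^{-1})\!)\cong\HH,\qquad H[\zeta]\cong V,\qquad
\zeta^{-1}H[\![\zeta^{-1}]\!]\cong\HH_- .
$$
We have $\Om(L^ja,L^kb)=\Om(L^{j+k}a,b)$ for $a,b\in H$. This vanishes unless
$j+k=-1$. Since $L^{-1}a=z^{-1}\mu^{-1}a+O(z^{-2})$, in that case it equals
$-(\mu^{-1}a,b)=\omega(a,b)$. Hence
\begin{equation}\label{residue}
\Om(f,f')=\Res_\zeta\,\omega\bigl(f(\zeta),f'(\zeta)\bigr) .
\end{equation}
In these terms, the graph of $G$ at $\bt=\sum L^kt_k$ is given by
\begin{equation}\label{fzeta}
f+z\one=\sum_{k\ge0}\zeta^kt_k+\sum_{k\ge0}\zeta^{-k-1}\pi_k(\bt) .
\end{equation}

A \textbf{twistor datum} is a series $\Pi(\tau,\zeta)=\tau+O(\zeta^{-1})$, whose
coefficients are formal maps from $H$ to $H$, such that
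$\omega(\p_a\Pi,\p_b\Pi)=\omega(a,b)$ for all $a,b\in H$. The next theorem is a
formal version of Penrose's construction; compare \cite{Takasaki,DM}.

\begin{theorem}\label{twistor}
Formula \eqref{Pi} is a bijection from solutions of the heavenly hierarchy,
modulo constants, to twistor data. Its inverse is given by \eqref{closed}.
\end{theorem}
\begin{proof}
For any series $\Pi=\tau+O(\zeta^{-1})$, the map
$\sigma\mapsto\Pi(\sigma(\zeta),\zeta)_+$ is a formal automorphism of
$H[\zeta]$. Indeed, it has no constant term, and its linear term differs from
the identity by an operator which lowers the degree in $\zeta$.

Let $G$ be a solution. By \eqref{fzeta}, $\Pi$ is the restriction of $f+z\one$
to $H$. As $T$ is isotropic and preserved by $L$, \eqref{residue} shows that
$\zeta^k\omega(\p_a\Pi,\p_b\Pi)$ has no residue for any $k\ge0$. Since
$\omega(\p_a\Pi,\p_b\Pi)=\omega(a,b)+O(\zeta^{-1})$, the series $\Pi$ is a
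twistor datum. Now apply Theorem \ref{propagate} to a basis of $H$. By Taylor's
formula, $F+z\one=\Pi(\sigma(\zeta),\zeta)$. This proves \eqref{closed}, and
shows that $\Pi$ determines the derivatives of $G$.

Conversely, let $\Pi$ be a twistor datum. By the first paragraph, the points
$\Pi(\sigma(\zeta),\zeta)-z\one$ form the graph of a one-form on $V$. Its
tangent vectors are $d\Pi\cdot v$, with $v\in H[\zeta]$, and
$\omega(d\Pi\cdot v,d\Pi\cdot v')=\omega(v,v')$ is a polynomial in $\zeta$. By
\eqref{residue}, the tangent spaces are isotropic, so the one-form is $dG$ for
some $G$. They are stable under multiplication by $\zeta$, so $G$ satisfies
condition (ii) of Theorem \ref{forms}. Taking $\sigma$ to be constant, we see
that the twistor datum of $G$ is $\Pi$.
\end{proof}

\section{The heavenly hierarchy and the Virasoro conjecture}

From now on, $G$ is the $\lambda_g$-potential of $X$. At $\bt=\sum t_kz^k$, it
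is
$$
G=\sum_{g,n,\beta}\frac{(-\eps^2)^gq^\beta}{n!}
\int_{[\Mbar_{g,n}(X,\beta)]^\virt}\lambda_g\prod_{i=1}^n
\sum_{k=0}^\infty\psi_i^k\ev_i^*t_k .
$$
Modulo the maximal ideal of $\Lambda$, only the terms with $g=0$ and $\beta=0$
remain, and these have $n\ge3$. Thus the condition on second derivatives in
Corollary \ref{finite} holds.

The Hodge bundle is compatible with forgetting a marked point, so $G$ satisfies
the \textbf{string equation}, which says that $\Om(z^{-1}f,f)$ is constant.
Differentiating it gives
\begin{equation}\label{string}
\Om(z^{-1}f,\p_Af)=0 .
\end{equation}
Condition (ii) of the next theorem is Wang's system of constraints \cite{Wang},
written in Givental's notation.

\begin{theorem}\label{Wang}
The following are equivalent:
\begin{gather}
\framebox[23pc]{$G$ solves the heavenly hierarchy}\tag{i}\\
\framebox[23pc]{for all $n\ge0$ and $A\in V$, $\Om(L^nz^{-1}f,\p_Af)=0$}\tag{ii}\\
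\framebox[23pc]{for all $A\in V$, $\Om(L^2z^{-1}f,\p_Af)=0$}\tag{iii}
\end{gather}
\end{theorem}
\begin{proof}
If (i) holds, then $L^n\p_Af$ lies in $T$, and (ii) follows from \eqref{string}
because $L$ is self-adjoint. Condition (iii) is a case of (ii).

Assume (iii). Apply $\p_B$ and antisymmetrize in $A$ and $B$. The second
derivatives of $f$ cancel, leaving
$$
\Om(L^2z^{-1}\p_Bf,\p_Af)=\Om(L^2z^{-1}\p_Af,\p_Bf) .
$$
By \eqref{Lell},
\begin{equation}\label{split}
L^2z^{-1}=(\ell-\half)z(\ell-\half)=\bigl(\ell z\ell+\tfrac14z\bigr)-L .
\end{equation}
The operator in parentheses is skew-adjoint, so it contributes equally to the
two sides. The contributions of $L$ are opposite. Hence
$\Om(L\p_Af,\p_Bf)=0$, and (i) follows from Theorem \ref{forms}.
\end{proof}

We need only one of the Virasoro constraints. Let $Y$ be a smooth projective
variety, let $\mathcal{F}=\sum\eps^{2g}\mathcal{F}_g$ be its ordinary descendent
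potential, and let $f_Y$ be the graph of $\mathcal{F}$. The constraint
$L_1\exp(\eps^{-2}\mathcal{F})=0$ has the form \cite{warsaw,Givental}
\begin{equation}\label{L1}
\half\Om_Y(\ell_Yz\ell_Yf_Y,f_Y)+\eps^2\Delta\mathcal{F}=0 .
\end{equation}
Here $\Delta$ is a linear combination, with constant coefficients, of the
operators $\p_{\gamma_a}\p_{\gamma^a}$, where $\gamma_a$ is a Hodge-homogeneous
basis of $H^*(Y)$ and $\gamma^a$ is the dual basis.

\begin{proof}[Proof of the Main Theorem]
By a theorem of Coates, Givental and Tseng \cite{CGT}, the total space of a
toric bundle satisfies the Virasoro conjecture if and only if its base does.
Thus \eqref{L1} holds for $Y=X\times\CP^1$.

Write $H^*(Y)=H\oplus HQ$, and set the Novikov variable of the factor $\CP^1$ to
zero. The moduli space of stable maps to $Y$ of class $(\beta,0)$ is
$\Mbar_{g,n}(X,\beta)\times\CP^1$. Its virtual class is obtained from
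$[\Mbar_{g,n}(X,\beta)]^\virt\times[\CP^1]$ by capping with
$$
e(\mathbb{E}^\vee\otimes T_{\CP^1})=(-1)^g(\lambda_g-2Q\lambda_{g-1}) .
$$
Therefore, for $\bt,\bs\in V$,
$$
\mathcal{F}(\bt+\bs Q)=\p_\bs G(\bt)+\mathcal{F}(\bt),\qquad
f_Y=f+(\p_\bs f+h)Q ,
$$
where $f$ and $h$ depend on $\bt$ alone.

We differentiate \eqref{L1} in the direction $AQ$. Choose the basis $\gamma_a$
compatibly with the decomposition $H\oplus HQ$. In each dual pair, one member
lies in $HQ$, so $\Delta\mathcal{F}$ does not depend on $\bs$. As
$\ell_Yz\ell_Y$ is skew-adjoint, we obtain
$$
\Om_Y\bigl(\ell_Yz\ell_Yf_Y,(\p_Af)Q\bigr)=0 .
$$
This expression depends only on the first argument modulo $Q$. The operator
$\ell_Y$ preserves the multiples of $Q$. On the quotient it acts as
$\ell-\half$, because $c_1(Y)=c_1(X)+2Q$ and $\dim Y=r+1$. By \eqref{split}, we
have arrived at condition (iii) of Theorem \ref{Wang}. Hence $G$ solves the
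heavenly hierarchy, and the remaining assertions follow from Theorem
\ref{twistor}.
\end{proof}

In the two corollaries below, $X$ satisfies the Virasoro conjecture.

\begin{corollary}
If $r$ is odd, the $\lambda_g$-potential defines a formal complex hyperk\"ahler
metric on the tangent bundle of $H^{\textup{even}}(X)$.
\end{corollary}
\begin{proof}
Restrict $G$ to $\bt=x+Ly$, where $x=\sum x^a\gamma_a$ and $y=\sum y^a\gamma_a$
are even classes. Along this locus, $\theta(A)$ is even when $A$ is, and
\eqref{heaven} gives
$$
\frac{\p^2G}{\p y^a\p x^b}-\frac{\p^2G}{\p x^a\p y^b}
=\sum_{c,d}(\mu\gamma^c,\gamma^d)\,
\frac{\p^2G}{\p x^a\p x^c}\,\frac{\p^2G}{\p x^b\p x^d} .
$$
The matrix $(\mu\gamma^c,\gamma^d)$ is skew and invertible. This is
Pleba\'nski's system, each solution of which defines a complex hyperk\"ahler
metric \cite{Plebanski,BS}.
\end{proof}

\begin{corollary}
The double ramification hierarchy of $X$ is determined by the restrictions to
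$W$ of the one-point functions $\cor{A}$. If $r$ is odd, it is determined by
$\Pi$.
\end{corollary}
\begin{proof}
The coefficients of its Hamiltonians are the integrals of the Gromov-Witten
classes of $X$ against $\lambda_g\psi_1^k\DR_g(0,a_1,\dots,a_n)$ \cite{Buryak}.
The class $\lambda_g$ vanishes on the complement of the locus of curves of
compact type. On that locus, $\DR_g$ is a polynomial in cotangent classes and
boundary divisors \cite{Hain}. By the splitting axiom, these coefficients are
polynomials in ancestor $\lambda_g$-integrals. Ancestors are expressed through
descendents and genus $0$ two-point invariants \cite{KM}, and Corollary
\ref{finite} applies.
\end{proof}

\section{Semisimple quantum cohomology}\label{semisimple}

Let $J$ be the restriction of $f$ to $H$, and let $J_0=J|_{\eps=0}$. Let $M$ be
the $z$-linear operator with $Mc=\p_cJ_0$ for $c\in H$; it is the fundamental
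solution of the quantum connection. The comparison of descendents with ancestors
\cite{KM,CG} involves only components of genus $0$, and is unaffected by
$\lambda_g$. It gives $J=Mj$, where
$$
j\in-z\one+\eps^2z^{-1}H[z^{-1}][\![\eps^2]\!]
$$
is the value at the origin of the graph of the ancestor $\lambda_g$-potential
at $\tau$.

Suppose that $H=\bigoplus H^{p,p}$, and that the quantum product is generically
semisimple. Let $\mathcal{U}$ be quantum multiplication by the Euler vector
field. At the generic point $\tau$, and over an algebraic closure $K$ of the
field of coefficients, $\mathcal{U}$ has distinct eigenvalues $u_i$ and an
orthonormal basis of eigenvectors $e_i$. Givental's matrix $R(z)=1+O(z)$ is the
unique series such that
$$
\bigl(z^2\p_z+z(\mu+1)+\mathcal{U}\bigr)\circ R
=R\circ\bigl(z^2\p_z+z+\mathcal{U}\bigr) .
$$

\begin{theorem}
For each $i$, there is a series $a_i\in K[\![x,\eps^2]\!]$, such that
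$a_i|_{\eps=0}$ has a simple zero at $x=0$ and
$$
(R^{-1}j,e_i)=-\phi(a_i(x)) .
$$
No other element of $-z\one+\eps^2z^{-1}H[z^{-1}][\![\eps^2]\!]$ has this
property.
\end{theorem}
\begin{proof}
By Teleman's theorem \cite{Teleman}, the Gromov-Witten classes at $\tau$ are
given by Givental's sum over stable graphs, with the theory of a point at each
vertex. Multiply by $\lambda_g$. Graphs with a cycle drop out, and on a tree
$\lambda_g$ is the product of the top Hodge classes of the vertices. What is
left is the tree-level part of the action of $R$ on a sum of
$\lambda_g$-potentials of a point. At tree level, $R$ acts on graphs of
potentials by its linear action \cite{Givental}. Hence each component
$(R^{-1}j,e_i)$ lies on the graph of the $\lambda_g$-potential of a point. At
$\eps=0$, it equals $-(\one,e_i)z+O(z^2)$, and $(\one,e_i)\ne0$. The existence
of $a_i$ now follows from Proposition \ref{point}.

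Let $j'$ be another such element, with series $a'_i$, and suppose that
$j'\equiv j$ modulo $\eps^{2g}$, where $g\ge1$. Since $a_i$ is the coefficient
of $\log x$ in $\phi(a_i)$, we have $a_i'\equiv a_i$ modulo $\eps^{2g}$.
Modulo $\eps^{2g+2}$, the singular part of $\phi(a'_i)-\phi(a_i)$ is then
$(a'_i-a_i)\log x$, which lies in $K[\![z]\!]$. Thus the coefficient of
$\eps^{2g}$ in $j'-j$ has no negative powers of $z$, and so it vanishes.
\end{proof}

The theorem may be read as a statement about periods. We have
$M^{-1}LM=z^2\p_z+z(\mu+1)+\mathcal{U}$. With this operator as $\zeta$ and
$z^{-1}$ as $\p_\zeta$, the space $H[z,z^{-1}]$ is the system of differential
equations for the odd periods \cite{almost}. The map $v\mapsto(R^{-1}v,e_i)$
extracts the singular part at $\zeta=u_i+x$. In genus $0$, this singular part is
$a\log a$, and passing to all genera replaces it by
$\eps\log\Gamma(\half+a/\eps)$.

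\section{The projective line and the quantum Toda chain}\label{line}

Let $X=\CP^1$, so that $\mu P=-\half P$, $\mu Q=\half Q$ and $\rho P=2Q$. Put
$\eps^2=-2\hbar^2$. The Mathieu operator
$$
-\hbar^2\p_x^2+2q^{1/2}\cos x
$$
is the reduced Hamiltonian of the periodic Toda chain with two particles, at
imaginary separation. Let $\sE(\xi,q)$ be its eigenvalue on the formal
eigenfunction $e^{i\xi x/\hbar}(1+O(q^{1/2}))$, whose second factor is periodic:
$$
\sE=\xi^2+\sum_{d=1}^\infty\sE_d(\xi)q^d
=\xi^2+\frac{2q}{4\xi^2-\hbar^2}
+\frac{(20\xi^2+7\hbar^2)\,q^2}{2(4\xi^2-\hbar^2)^3(\xi^2-\hbar^2)}+\cdots .
$$
We expand the rational functions $\sE_d$ in powers of $\xi^{-1}$. With $B_{2g}$
the Bernoulli numbers, put
$$
\mathsf{S}(\xi,t)=2\xi t-8\xi(\log\xi-1)
-4\sum_{g=1}^\infty\frac{B_{2g}\,\hbar^{2g}}{2g(2g-1)(2\xi)^{2g-1}}
+\sum_{d=1}^\infty\frac{(qe^t)^d}{d}\,\sE_d'(\xi) .
$$
Up to normalization, $\xi$ and $\mathsf{S}$ are the quantum periods in the
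quantization condition of Nekrasov and Shatashvili \cite{NS,MM}.

Let $(\alpha)_k=\Gamma(\alpha+k)/\Gamma(\alpha)$, $k\in\mathbb{Z}$. The
\textbf{period transform} of an element of $\HH$ is the series
$\sa(\zeta)+\sfb(\zeta)Q$ defined by the injective linear map
$$
z^kP\mapsto\frac{\zeta^{k-1/2+2Q}}{(\half+2Q)_k},\qquad
z^kQ\mapsto\frac{Q\,\zeta^{k+1/2}}{(\half)_{k+1}},\qquad Q^2=0 .
$$

\begin{theorem}\label{Mathieu}
The period transform of the graph of the $\lambda_g$-potential of $\CP^1$ is
parametrized by pairs of polynomials $s(\zeta)$ and $t(\zeta)$, as follows:
$$
\sa=-2\xi,\qquad\sfb=\mathsf{S}(\xi,t(\zeta)),\qquad\text{where}\quad
\zeta=s(\zeta)+\sE(\xi,qe^{t(\zeta)}) .
$$
Here $\xi$ is the solution which equals $\zeta^{1/2}$ when $s$ and $q$ vanish.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{transform}
The period transform carries $L$, $z^{-1}$ and $Qz^{-1}$ to $\zeta$, $\p_\zeta$
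and $Q$. Moreover, $\Om(f_1,f_2)=\Res_\zeta(\sa_1\sfb_2-\sfb_1\sa_2)$.
\end{lemma}
\begin{proof}
The first statement follows from $(\alpha)_{k+1}=(\alpha+k)(\alpha)_k$. For the
second, the logarithms cancel in $\sa_1\sfb_2-\sfb_1\sa_2$, and we use the
identity $(\half+\alpha)_k(\half-\alpha)_{-k}=(-1)^k$. At $\alpha=0$, it gives
the residue $(-1)^{k+1}$ for the pair $(z^{-k-1}Q,z^kP)$. Its derivative at
$\alpha=0$ gives the residue $0$ for the pair $(z^kP,z^{-k}P)$. No other pairs
of monomials contribute.
\end{proof}

\begin{lemma}\label{floquet}
The period transform of $J(0)$ has $\sa=-2\xi$, where $\zeta=\sE(\xi,q)$.
\end{lemma}
\begin{proof}
By definition,
\begin{equation}\label{a}
\sa=-2\zeta^{1/2}+\sum_{k=0}^\infty(\half)_{k+1}\,\zeta^{-k-3/2}\,
\cor{z^kQ}\big|_{\bt=0} .
\end{equation}
Degree $0$ does not contribute to the sum, since $\lambda_g^2=0$ for $g>0$. In
degree $d>0$, degenerate the target to a chain of three lines, with $Q$ on the
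middle one, and apply the degeneration formula \cite{Li}. Only trees contribute,
and each vertex carries its own top Hodge class. A vertex over an outer line, of
genus $h$ and with ramification profile $\nu$ of length $l$, has virtual
dimension $2h-2+|\nu|+l$. This must equal $h$, which forces $h=0$ and $\nu=(1)$.

There is thus a single vertex over the middle line. The condition $Q$ rigidifies
the rubber target \cite{MP}. The component carrying the marked point is stable,
so its cotangent class is pulled back from $\Mbar_{g,2d+1}$. We conclude that
$$
\cor{z^kQ}\big|_{\bt=0}=\sum_{g\ge0}\sum_{d>0}\frac{(-\eps^2)^gq^d}{(d!)^2}
\int_{\DR_g(0,1^d,(-1)^d)}\psi_1^k\lambda_g .
$$
This is the $k$th double ramification Hamiltonian of a point, evaluated at
$u=2q^{1/2}\cos x$. Buryak \cite{Buryak} has proved that it equals the KdV
Hamiltonian $h_k$ of the operator $\half\eps^2\p_x^2+u$, normalized to be the
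mean value of $u^{k+2}/(k+2)!+O(\eps^2)$.

The KdV Hamiltonians are generated by the Riccati equation
$\chi^2-i\hbar\p_x\chi+u=\zeta$. Namely, the mean value of its formal solution
$\chi=\zeta^{1/2}+\cdots$ is
$$
\xi=\zeta^{1/2}-\half\sum_{k=-1}^\infty(\half)_{k+1}\,\zeta^{-k-3/2}h_k ,
$$
where the constants are fixed by setting $\hbar=0$. Here $h_{-1}=0$, so
\eqref{a} says that $\sa=-2\xi$. Finally, $\exp(\frac{i}{\hbar}\int\chi\,dx)$ is
an eigenfunction of the form which defines $\sE$, with eigenvalue $\zeta$. The
unperturbed eigenvalues $(\xi+n\hbar)^2$ are distinct, so such an eigenvalue is
unique, and $\zeta=\sE(\xi,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mathieu}]
The Virasoro conjecture holds for $\CP^1$ \cite{Givental}, so $G$ solves the
heavenly hierarchy. By Theorem \ref{propagate}, Corollary \ref{finite} and Lemma
\ref{transform}, the transform of the graph is obtained from that of $J(sP+tQ)$
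by substituting polynomials in $\zeta$ for $s$ and $t$. We may therefore take
$s$ and $t$ to be constants.

The string and divisor equations give
$$
J(sP+tQ)=e^{-(s+tQ)/z}J(0)\big|_{q\mapsto qe^t} .
$$
By the two lemmas, its transform has the form
$$
\sa=-2\xi,\qquad\sfb=2\xi t+\mathsf{c}(\xi,qe^t),\qquad
\zeta=s+\sE(\xi,qe^t) ,
$$
for some series $\mathsf{c}$, which remains to be found.

The Jacobian $\p_s\sa\,\p_t\sfb-\p_t\sa\,\p_s\sfb$ equals $2+O(\zeta^{-1})$.
Since $\Om(L^k\p_sJ,\p_tJ)=0$ for all $k\ge0$, it equals $2$ exactly. In other
words, at fixed $\zeta$,
$$
-2\,d\xi\wedge d\sfb=2\,ds\wedge dt=-2\,\p_\xi\sE\;d\xi\wedge dt .
$$
Thus $\p_t\sfb=\p_\xi\sE$ at fixed $\xi$, and
$$
\mathsf{c}(\xi,q)=\mathsf{c}(\xi,0)+\sum_{d=1}^\infty\frac{q^d}{d}\,\sE_d'(\xi) .
$$

To find $\mathsf{c}(\xi,0)$, set $s=t=q=0$, so that $\zeta=\xi^2$. In degree $0$
and genus $g>0$, the product of $\lambda_g$ with the obstruction class is
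$2(-1)^{g-1}Q\lambda_g\lambda_{g-1}$. Faber's evaluation (see \cite{FPlog})
$$
\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}
=\frac{|B_{2g}|}{2^{2g-1}(2g-1)!!\,2g}
$$
shows that
$$
J(0)\big|_{q=0}=-zP+Q\sum_{g=1}^\infty
\frac{2B_{2g}\,\hbar^{2g}}{2^g\,g\,(2g-1)!!}\,(-z)^{-g} .
$$
The term $-zP$ contributes $-8\xi(\log\xi-1)$ to $\sfb$, while $(-z)^{-g}Q$
contributes $-(\half)_{g-1}\xi^{1-2g}$. Adding these, we obtain
$\sfb=\mathsf{S}(\xi,t)$.
\end{proof}

For example, the coefficient of $q$ in Lemma \ref{floquet} gives
$$
\int_{[\Mbar_{g,1}(\CP^1,1)]^\virt}\lambda_g\,\psi_1^g\ev_1^*Q
=\frac{1}{4^g\,(2g+1)!!} .
$$

\end{document}
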